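\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\diag}{diag}
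\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title[Krichever dynamics on the Picard variety]{Krichever dynamics on the Picard variety of an arbitrary projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rothstein attached commuting matrix differential operators to a Cohen--Macaulay projective variety $X$ with a sufficiently ample divisor, and linearized their Lax flows on an extension of $\Pic^0(X)$ by a torus. We give one explicit Lax equation whose flows are linearized on $\Pic^0(X)$ itself. Allowing larger matrices, we obtain it for every projective variety of dimension at least two and every reduced ample Cartier divisor. Conversely, we show that every elliptic commutative domain of matrix operators with simple spectrum comes from the construction. For smooth $X$ we write the solutions in theta functions.
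\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Krichever's construction turns functions on a pointed curve into commuting ordinary differential operators, and linear motion on the Jacobian into Lax equations \cite{Kr,Mu}. Nakayashiki \cite{N1,N2} found an analogue for abelian varieties, with matrix operators in several variables. Further examples were treated in \cite{R1,Mi,CMN}. In the evolution equations of \cite{Mi,CMN}, the operator that generates a flow is defined by its action on a basis of eigenfunctions.

A general theory, with a formula for that operator in terms of the commuting ring, is due to Rothstein \cite{R2}. His main theorem requires the variety $X$ to be Cohen--Macaulay and the divisor of poles to be sufficiently ample. Moreover, his flows of $d\times d$ matrices live on an extension of $\Pic^0(X)$ by $\mathbb G_m^{d-1}$. In \cite[\S7]{R2} he gives a procedure that shrinks the extension by altering the diagonal of the Lax matrix. It depends on the nonvanishing of certain sections, and is expected to reach $\Pic^0(X)$ when exactly one generator has the lowest order. It is carried out for two families of surfaces in \cite[\S8]{R2}. In this paper we reach $\Pic^0(X)$ for every $X$, and the equation is the same in all cases.

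\subsection{}
Varieties are integral, defined over $\C$, and of dimension $n\ge2$; curves are the classical case. For a commutative $\C$-algebra $A$ with commuting derivations $\partial_1,\dots,\partial_n$, set
\[
B=A[D_1,\dots,D_n]\ \subset\ \Psi=A[D_2,\dots,D_n]((D_1^{-1})),
\]
where the $D_i$ commute and $[D_i,u]=\partial_i(u)$ for $u\in A$. The ring $B$ acts on $A$ by $D_i\mapsto\partial_i$. For $K\in M_d(\Psi)$ let $K_+\in M_d(B)$ be the part with nonnegative powers of $D_1$. With $\one=(1,\dots,1)^T$, put
\begin{equation}\label{eq:oplus}
K_\oplus=K_+-\diag(K_+\one).
\end{equation}
Thus we subtract from each diagonal entry the sum of the free terms in its row.

\begin{Main}[Theorem \ref{thm:all}]
Let $X$ be any projective variety, $Z\subset X$ any reduced ample Cartier divisor, and $R=H^0(X,\O(*Z))$. Let $\partial_1,\dots,\partial_n$ be any invariant vector fields on $\Pic^0(X)$. There are an integer $d$, a dense open set $\U\subset\Pic^0(X)$ and an embedding of algebras
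\[
R\to M_d(\O(\U)[D_1,\dots,D_n]),\qquad h\mapsto L_h,
\]
with the following properties. For each invariant vector field $\delta$ on $\Pic^0(X)$ there are $f,g\in R$, with $L_g$ invertible over $\Psi$, such that
\begin{equation}\label{eq:lax}
\delta(L_h)=[(L_g^{-1}L_f)_\oplus,L_h]\qquad\text{for all }h\in R.
\end{equation}
A point $y\in\U$ is determined by the Taylor expansions of the $L_h$ at $y$ in the directions $\partial_1,\dots,\partial_n$.
\end{Main}

The last assertion says that the flows do not factor through a proper quotient of $\Pic^0(X)$.

In the setting of \cite{R2}, neither the module nor the size of the matrices has to change. That setting is covered by the following \emph{spectral data} on $(X,Z)$, where $\N=\O(Z)/\O$ and $\F(k)=\F(kZ)$.

\smallskip
$\bullet$ Sections $\xi_1,\dots,\xi_n\in H^0(Z,\N)$ such that $\xi_2,\dots,\xi_n$ cut out a reduced finite scheme $S=\{Q_1,\dots,Q_d\}$ on which $\xi_1$ has no zero. Thus $d=Z^n$. The image of $\xi_i$ in $H^1(X,\O)$ is the vector field $\partial_i$.

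$\bullet$ A torsion-free sheaf $\F$ of rank one, invertible near $S$, such that
\begin{equation}\label{eq:van}
H^i(X,\F(k))=0\qquad\text{for }0<i<n\text{ and all }k.
\end{equation}

\begin{Main}[Theorem \ref{thm:flows}]
For all spectral data, the Fourier--Mukai transform of $\F(*Z)$ has a basis of $d=Z^n$ elements, over a dense open subset of $\Pic^0(X)$, in which \eqref{eq:lax} holds.
\end{Main}

Rothstein's equation has $(\cdot)_+$ in place of $(\cdot)_\oplus$. He scales the $a$-th basis element at $Q_a$, which requires $d$ trivializations of the Poincar\'e bundle. We scale all the basis elements at a single point off $Z$. Proposition \ref{prop:needed} shows that in general no scaling over $\Pic^0(X)$ gives the uncorrected equation.

There is also a converse. The terms in it are explained in Definition \ref{def:elliptic}, and refer only to the operators.

\begin{Main}[Theorem \ref{thm:converse} and Corollary \ref{cor:cauchy}]
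Every elliptic ring of matrix differential operators is conjugate to a normalized one. Every normalized elliptic ring comes from spectral data, which are unique up to isomorphism, and the flows \eqref{eq:lax} act on it by translating the sheaf linearly along $\Pic^0(X)$.
\end{Main}

\subsection{}
The transform with its connection comes from \cite{L,R1,R2}. The shape of the basis at $S$, and the splitting of the connection into a local and a singular part, come from \cite{R2}; we give the proofs in the form we need. For $n=d=1$, \eqref{eq:oplus} is the projection that defines the modified KP hierarchy \cite{Ku}, and normalizing a Baker--Akhiezer function at an auxiliary point is a familiar device on curves. The converse follows the plan of Mumford's dictionary \cite{Mu}. Its first two steps adapt to matrices a construction of Kurke, Osipov and Zheglov \cite[\S2.4]{KOZ}. Zheglov \cite{Zh} has classified commutative rings of completed scalar operators in two variables. Cohen--Macaulay models exist by \cite{Ka}, but we need one that loses no part of $\Pic^0(X)$. We build it by pinching \cite{F}, which Brion \cite{Br} used to construct Picard varieties.

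Two limitations should be noted. In the first theorem the operators are constructed on a birational model with an enlarged divisor, and we give no bound for $d$. The converse treats only rings with simple spectrum.

\subsection{}
Section \ref{sec:fm} sets up the transform. Section \ref{sec:good} restates \eqref{eq:van} as an interpolation property at $S$, and Section \ref{sec:micro} uses this to define the basis. The flows are computed in Section \ref{sec:flows} and extended to arbitrary varieties in Section \ref{sec:all}. Section \ref{sec:converse} proves the converse. Section \ref{sec:ex} contains the theta function formula and an example.

\section{Fourier--Mukai transform, rigidified at one point}\label{sec:fm}

\subsection{The connection}
Let $U=X\setminus Z=\Spec R$ and fix $p_0\in U$. Let $Y=\Pic^0(X)$, and let $\P$ be the Poincar\'e bundle on $X\times Y$, trivialized along $p_0\times Y$. A \emph{polar part} is an element $m\in H^0(X,\O(*Z)/\O)$. A \emph{lift} of $m$ on an open set is a section $\tilde m$ of $\O(*Z)$ representing it. The $\xi_i$ are polar parts. The coboundary of $m$ in $H^1(X,\O)$ is an invariant vector field $\delta_m$ on $Y$. Every invariant vector field arises in this way, because $U$ is affine.

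\begin{Lem}[cf. {\cite[\S2]{R2}}]\label{lem:conn}
For each polar part $m$ there is a unique $\O_X$-linear operator $\nabla_m$ on $\P(*Z)$ such that
\begin{enumerate}
\item $[\nabla_m,u]=\delta_m(u)$ for $u\in\O_Y$;
\item $\nabla_m-\tilde m$ preserves $\P$ for every local lift $\tilde m$;
\item $\nabla_m$ restricts to $\delta_m$ on $p_0\times Y$.
\end{enumerate}
These operators commute with each other.
\end{Lem}

\begin{proof}
Let $Y'\subset Y$ be affine and open. Take an affine cover $\{X_\alpha\}$ of $X$, lifts $\tilde m_\alpha$, and $\O_X$-linear lifts $\nabla^\alpha$ of $\delta_m$ to $\P|_{X_\alpha\times Y'}$. The cocycle $\nabla^\alpha-\nabla^\beta$ represents the Kodaira--Spencer class of $\P$ along $\delta_m$. This class is constant on $Y'$, and we fix the sign of $\delta_m$ so that it is the class of $\tilde m_\beta-\tilde m_\alpha$. After adding functions to the $\nabla^\alpha$, the operators $\nabla^\alpha+\tilde m_\alpha$ therefore glue. Adding a function on $Y'$ gives (3).

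The difference of two solutions is a regular function on $X\times Y'$ that vanishes on $p_0\times Y'$, so it is zero. This proves uniqueness, and allows us to glue over $Y$. The commutator $[\nabla_m,\nabla_{m'}]$ is locally $[\nabla_m-\tilde m,\nabla_{m'}-\tilde m']$. It is again such a function, and so it vanishes.
\end{proof}

\subsection{Families}
Let $A$ be a noetherian domain over $\C$ with commuting derivations $\partial_1,\dots,\partial_n$, and let $X_A=X\times\Spec A$. A \emph{family} over $A$ is an $A$-flat coherent sheaf $\G$ on $X_A$, with $\G\subset\G(*Z)$, together with commuting $\O_X$-linear operators $\nabla_i$ on $\G(*Z)$. We require that $[\nabla_i,u]=\partial_i(u)$ for $u\in A$, and that $\nabla_i-\tilde\xi_i$ preserve $\G$ for every local lift $\tilde\xi_i$. Put
\[
H_k=H^0(X_A,\G(k)),\qquad H=\bigcup_kH_k.
\]
Then $B$ acts on $H$ by $D_i\mapsto\nabla_i$. This action commutes with $R$, and $D_iH_k\subset H_{k+1}$.

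The main example is $\G=\F\otimes\P$ over an affine open subset of $Y$, with $\nabla_i=\nabla_{\xi_i}$. In this case $H$ is the module of sections of the Fourier--Mukai transform of $\F(*Z)$. We may also pull this family back by the Taylor homomorphism
\[
\tau_y:\O_{Y,y}\to\C[[x_1,\dots,x_n]],\qquad u\mapsto\sum_\alpha(\partial^\alpha u)(y)\,x^\alpha/\alpha!\,,
\]
which carries $\partial_i$ to $\partial/\partial x_i$. We apply $\tau_y$ to operators coefficient by coefficient.

\section{Good sheaves}\label{sec:good}

In this section $\xi_1,\dots,\xi_n$ are as in the introduction, and $\F$ is torsion-free of rank one and invertible near $S$.

\subsection{Jets}
The $\xi_i$ define a finite morphism $\phi:Z\to\PP^{n-1}$. It is \'etale over $P=(1:0:\dots:0)$, with fibre $S$. Choose lifts $\zeta_i$ of $\xi_i$ near $S$, and set
\[
z=1/\zeta_1,\qquad w_i=\zeta_i/\zeta_1\quad(i\ge2),\qquad \zeta'=(\zeta_2,\dots,\zeta_n).
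\]
At each $Q_a$ the functions $(z,w)$ are coordinates on $X$, and $z$ is an equation of $Z$. Substituting $w=z\zeta'$ embeds $A[[z,w]]$ in $A+zA[\zeta'][[z]]$.

Fix $c=(c_1,\dots,c_d)\in\mathbb Z^d$. Let $e_a$ be a generator of $\F$ at $Q_a$, in which case $A=\C$, or of a family $\G$ along $Q_a\times\Spec A$. Set
\[
V=\bigoplus_aA[\zeta']((z))\,e_a,\qquad v_a=z^{-c_a}e_a,\qquad V^-=\bigoplus_azA[\zeta'][[z]]\,v_a.
\]
A section with poles on $Z$ has an expansion in $V$. Its class in $V/V^-$ will be called its \emph{jet}. The module $V/V^-$ is free over $A$ on the elements $\zeta^\alpha v_a$, $\alpha\in\mathbb N^n$. Let $J_k$ be the span of those with $|\alpha|\le k-c_a$. This is the image of $\bigoplus_a z^{-k}A[[z,w]]e_a$, so it contains the jets of sections with poles of order at most $k$. For $A=\C$,
\[
J_k=\bigoplus_a\F(k)/\m_{Q_a}^{k-c_a+1}\F(k),
\]
where a nonpositive power of an ideal means the unit ideal.

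\begin{Def}
The sheaf $\F$ is \emph{good of type $c$} if the jet map $H^0(X,\F(k))\to J_k$ is bijective for every $k$.
\end{Def}

\subsection{A criterion}
Let $\cS=\phi_*(\F|_Z)$.

\begin{Prop}\label{prop:good}
For a given $c$, the following are equivalent.
\begin{enumerate}
\item $\F$ is good of type $c$ for some numbering of $S$.
\item $\cS\simeq\bigoplus_a\O(-c_a)$, and $H^0(X,\F(k))\to H^0(\cS(k))$ is onto for all $k$.
\end{enumerate}
They hold for some $c$ if and only if $\F$ satisfies \eqref{eq:van}.
\end{Prop}

\begin{proof}
We use the cohomology sequences of $0\to\F(k-1)\to\F(k)\to\F(k)|_Z\to0$. Assume \eqref{eq:van}. Then the restriction maps are onto, $H^0(\cS(k))=0$ for $k\ll0$, and $H^i(\cS(k))=0$ for $0<i<n-1$. So $\bigoplus_kH^0(\cS(k))$ is a finitely generated graded module of depth $n$ over $\C[\xi_1,\dots,\xi_n]$. It is therefore free, and its rank is $d$. This is (2). Conversely, (2) implies that $H^i(\F(k-1))\to H^i(\F(k))$ is injective for $0<i<n$, and \eqref{eq:van} follows from Serre vanishing.

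Assume (2). We may suppose $c_1\le\dots\le c_d$. Let $g_a\in H^0(\cS(c_a))$ be the generators, with expansions $z^{-c_a}g_{ab}(w)e_b$ at $Q_b$. The matrix $(g_{ab}(0))$ is invertible, so we can number $S$ in such a way that its leading principal minors are nonzero. By induction on $k$, it suffices to prove that
\[
H^0(\cS(k))\to J_k/J_{k-1}\simeq\bigoplus_b\C[w]/(w)^{k-c_b+1}
\]
is bijective. The two sides have the same dimension. Suppose that $\sum p_ag_a\ne0$ is in the kernel, with $p_a$ homogeneous of degree $k-c_a$. Let $j$ be the least order of vanishing of the $p_a(1,w)$ at $w=0$, and let $p_a^{(j)}$ be their terms of degree $j$. These vanish unless $a$ lies in the initial segment $I=\{a:c_a\le k-j\}$. For $b\in I$ we have $\sum_{a\in I}p_a^{(j)}g_{ab}(0)=0$. Hence all $p_a^{(j)}$ vanish, a contradiction.

Assume (1), and let $\psi_a\in H^0(\F(c_a))$ have jet $v_a$. The value of $z^{c_a}\psi_a$ at $Q_b$ is nonzero for $b=a$, and is zero if $b\ne a$ and $c_b\le c_a$. So the map $\bigoplus\O(-c_a)\to\cS$ given by the $\psi_a$ is an isomorphism near $P$, and hence is injective. By (1) both sheaves have Hilbert polynomial $\dim J_k/J_{k-1}$, so the map is an isomorphism. It follows that $H^0(\F(k))/H^0(\F(k-1))$ and $H^0(\cS(k))$ have the same dimension for every $k$. This gives (2).
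\end{proof}

\section{Microdifferential operators and the normalized basis}\label{sec:micro}

\subsection{The action of $\Psi$}
Let $\G$ be a family with generators $e_a$ as above. Write $B_k\subset B$ for the operators of order at most $k$, and $\Psi_{<j}\subset\Psi$ for those of degree less than $j$ in $D_1$. We consider columns $\psi=(\psi_1,\dots,\psi_d)^T$ with
\begin{equation}\label{eq:shape}
\psi_a\in H_{c_a},\qquad \psi_a\equiv u_av_a\bmod V^-,\qquad u_a\in A^\times.
\end{equation}
These correspond to the good bases of \cite[\S4]{R2}.

\begin{Lem}\label{lem:micro}
The action of $B$ on $V$ extends to $\Psi$. If $\psi$ satisfies \eqref{eq:shape}, then it is a $\Psi$-basis of $V$, and
\begin{equation}\label{eq:lattice}
z^{-j}V^-=\bigoplus_a\Psi_{<j}\,\psi_a\qquad\text{for all }j.
\end{equation}
The jets of the $D^\alpha\psi_a$ with $|\alpha|\le k-c_a$ form an $A$-basis of $J_k$.
\end{Lem}

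\begin{proof}
On the $a$-th summand of $V$, $D_i$ acts as $\zeta_i+\partial_i+\omega_{ia}$ with $\omega_{ia}\in A[[z,w]]$. In particular $D_1=z^{-1}(1+z\partial_1+z\omega_{1a})$ is invertible, and acts as $z^{-1}$ on the graded module of the $z$-adic filtration. The other $D_i$ preserve this filtration. Since $V$ is complete, the action extends to $\Psi$.

On $z^{-1}V^-/V^-=\bigoplus A[\zeta']v_a$, the operator $D_i$ with $i\ge2$ is $\zeta_i$ plus an operator that does not raise the degree in $\zeta'$. So this quotient is free over $A[D_2,\dots,D_n]$ on the $\psi_a$. Successive approximation now gives \eqref{eq:lattice} and the freeness of $V$.

Finally, $D^\alpha\psi_a\in H_{|\alpha|+c_a}$. Its jet is $u_a\zeta^\alpha v_a$ plus lower terms, if monomials are compared first by degree in $\zeta_1$ and then by degree in $\zeta'$. This proves the last assertion.
\end{proof}

Let $\mathcal K=\prod_a\C[[z,w]][z^{-1}]$, with one factor for each $Q_a$. This ring contains $R$ and acts $\Psi$-linearly on $V$. Given $\psi$, we therefore have a homomorphism
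\[
\mathcal K\to M_d(\Psi),\qquad f\mapsto L_f,\qquad f\psi=L_f\psi.
\]

\subsection{Freeness}

\begin{Prop}\label{prop:free}
Suppose that the fibre $\G_y$ at a $\C$-point $y$ of $\Spec A$ is good of type $c$. After replacing $\Spec A$ by a neighborhood of $y$, the following hold. The jet maps $H_k\to J_k$ are bijective. Columns satisfying \eqref{eq:shape} exist, and for each of them
\[
H_k=\bigoplus_aB_{k-c_a}\psi_a.
\]
At every $\C$-point $y'$, the fibre $\G_{y'}$ is good of type $c$, and $H_k\otimes\C(y')=H^0(X,\G_{y'}(k))$.
\end{Prop}

\begin{proof}
By flatness $\G$ is invertible near $S\times y$, so the generators $e_a$ exist after shrinking. Proposition \ref{prop:good} gives $H^1(\G_y(c_a))=0$, so sections of $\G_y(c_a)$ extend to a neighborhood of $y$. By Nakayama's lemma we may assume that the finitely many maps $H_{c_a}\to J_{c_a}$ are onto. Thus $\psi$ exists.

By Lemma \ref{lem:micro}, the submodule $\bigoplus B_{k-c_a}\psi_a$ of $H_k$ maps isomorphically to $J_k$. The $A$-module $H_k$ is torsion-free. By semicontinuity its rank is at most $h^0(\G_y(k))$, which is the rank of $J_k$. So the jet map is injective and the submodule is all of $H_k$.

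At $y'$ the composite $H_k\otimes\C(y')\to H^0(\G_{y'}(k))\to J_k\otimes\C(y')$ is bijective. For large $k$ the three spaces have the same dimension, because the Hilbert polynomial is constant. So the second map is injective for large $k$, and hence for all $k$. Both maps are therefore bijective.
\end{proof}

\subsection{Normalization}
Let $\lambda$ be a linear form on the fibre $\F\otimes\C(p_0)$. For $\G=\F\otimes\P$, evaluation at $p_0$ gives an $A$-linear map $\lambda:H\to A$. By Lemma \ref{lem:conn},
\begin{equation}\label{eq:lambda}
\lambda(\nabla_ms)=\delta_m(\lambda s),\qquad\lambda(hs)=h(p_0)\lambda(s)\quad(h\in R).
\end{equation}

\begin{Def}
\emph{Pointed data of type $c$} consist of spectral data, a numbering of $S$ for which $\F$ is good of type $c$, and a pair $(p_0,\lambda)$ such that, for each $a$, $\lambda$ is nonzero on the section of $\F(c_a)$ with jet $v_a$.
\end{Def}

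All spectral data can be pointed. Indeed, Proposition \ref{prop:good} supplies $c$ and the numbering, and $d$ nonzero sections of torsion-free sheaves are all nonzero at a general point $p_0$.

Given pointed data, let $\U$ be the set of $y\in Y$ for which $\F\otimes\P_y$ and $\lambda$ again form pointed data of type $c$. It contains $0$, and it is open by Proposition \ref{prop:free}. Locally on $\U$ there is exactly one column $\psi$ satisfying \eqref{eq:shape} and
\begin{equation}\label{eq:norm}
\lambda(\psi)=\one.
\end{equation}
By uniqueness these columns glue over $\U$. We call $\psi$ the \emph{normalized basis}.

\section{The flows}\label{sec:flows}

\subsection{The Lax equation}
Let $g_0\in H^0(X,\O(kZ))$ be a section with no zero on $S$. The complement of its divisor is affine, so every polar part has a lift $f/g_0^N$ there, with $f\in R$. Note that $g_0$ is a unit of $\mathcal K$. Hence part (1) of the next theorem applies to every invariant vector field.

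\begin{Thm}\label{thm:flows}
Given pointed data, define $L_h$ by the normalized basis. Then $h\mapsto L_h$ embeds $R$ in $M_d(\O(\U)[D_1,\dots,D_n])$, and $L_h\one=h(p_0)\one$.
\begin{enumerate}
\item Let $m$ be a polar part. Let $f,g\in R$ be such that $g$ is a unit of $\mathcal K$ and $f/g$ lifts $m$ near $S$. Put $M_m=(L_g^{-1}L_f)_\oplus$. Then $\nabla_m\psi=M_m\psi$, and
\[
\delta_m(L_h)=[M_m,L_h],\qquad \delta_m(M_{m'})-\delta_{m'}(M_m)=[M_m,M_{m'}].
\]
\item Let $R_1\subset R$ be a subalgebra with the same field of fractions, and let $y,y'\in\U$. If $\tau_y(L_h)=\tau_{y'}(L_h)$ for all $h\in R_1$, then $\F\otimes\P_y\simeq\F\otimes\P_{y'}$. If $\F$ is invertible, then $y=y'$.
\end{enumerate}
\end{Thm}

\begin{proof}
The first assertions follow from Proposition \ref{prop:free}, the faithfulness of the $R$-module $H$, and \eqref{eq:lambda}.

(1) Write $\nabla_m\psi=M\psi$ with $M\in M_d(B)$. On the $a$-th summand of $V$, the operator $\nabla^0=\nabla_m-f/g$ is $\delta_m+\omega_a$, with $\omega_a\in A[[z,w]]$. It preserves $V^-$, and
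\begin{equation}\label{eq:Delta}
\nabla^0\psi_a\equiv\Delta_a\psi_a\bmod V^-,\qquad\Delta_a=\delta_m(u_a)/u_a+\omega_a(Q_a)\in A.
\end{equation}
Put $\Delta=\diag(\Delta_a)$. By \eqref{eq:lattice}, $M-L_g^{-1}L_f-\Delta$ has entries in $\Psi_{<0}$. Therefore
\begin{equation}\label{eq:M}
M=(L_g^{-1}L_f)_++\Delta.
\end{equation}
Now apply $\lambda$. By \eqref{eq:lambda} and \eqref{eq:norm},
\[
M\one=\lambda(M\psi)=\lambda(\nabla_m\psi)=\delta_m(\one)=0.
\]
Since $\Delta$ is diagonal, this determines it, and $M=M_m$. For $K\in M_d(B)$ we have $\nabla_m(K\psi)=(\delta_m(K)+KM_m)\psi$. The two equations now express $[\nabla_m,h]=0$ and $[\nabla_m,\nabla_{m'}]=0$.

(2) By Proposition \ref{prop:free}, $\psi$ identifies $H^0(U,\F\otimes\P_y)$ with the space of rows $B^d/\m_yB^d=\C[D_1,\dots,D_n]^d$. The filtration by order of pole goes to a filtration that depends only on $c$. The function $h$ acts by right multiplication by $L_h$, and this action depends only on $\tau_y(L_h)$. So the hypothesis gives a filtered $R_1$-linear isomorphism
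\[
H^0(U,\F\otimes\P_y)\simeq H^0(U,\F\otimes\P_{y'}).
\]
It is $R$-linear, because the modules are torsion-free. Passing to Rees modules and then to sheaves on $X$ proves the claim.
\end{proof}

The proof of (2) also shows that $h\mapsto\tau_y(L_h)$ is injective for each $y\in\U$.

\subsection{The diagonal term is needed}

\begin{Prop}\label{prop:needed}
Multiply the $\psi_a$ by arbitrary nonzero rational functions on $Y$, and define $L_h$ by the new basis. Suppose that every invariant vector field can be written as $\delta_m$, with a lift $\tilde m$ near $S$, in such a way that $\delta_m(L_h)=[(L_{\tilde m})_+,L_h]$ for all $h\in R$. Then the line bundles $\P|_{Q_a\times Y}$ are all isomorphic. For smooth $X$, this means that the Albanese map sends $S$ to one point.
\end{Prop}

\begin{proof}
Equation \eqref{eq:M} did not use \eqref{eq:norm}. So the hypothesis says that $\Delta$ commutes with every $L_h$. It then defines a filtered $R\otimes\C(Y)$-linear endomorphism of $H\otimes\C(Y)$, and hence an endomorphism of a torsion-free sheaf of rank one on $X_{\C(Y)}$. Such an endomorphism is a scalar, so $\Delta_a=\Delta_b$ for all $a,b$.

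Regard $u_a$ as a rational section of $\P|_{Q_a\times Y}$, on which $\nabla^0$ is an everywhere regular lift of $\delta_m$. By \eqref{eq:Delta}, the section $u_a/u_b$ is killed by a regular lift of each invariant vector field. It can have no zero or pole along a prime divisor, since some invariant vector field is generically transverse to that divisor. So it gives the required isomorphism.
\end{proof}

\section{Flows associated to an arbitrary variety}\label{sec:all}

\subsection{A Cohen--Macaulay model}
A resolution of singularities kills the affine part of $\Pic^0(X)$. We restore that part by pinching. We use the following result of Ferrand \cite[Th\'eor\`emes 2.2 and 5.4]{F}; see also \cite[\S2.1]{Br}.

Let $\widehat X$ be a projective variety and $\widehat E\subset\widehat X$ a closed subscheme. Let $\widehat E\to E$ be a finite morphism of projective schemes with $\O_E\subset\O_{\widehat E}$. Then the pushout $X'=\widehat X\sqcup_{\widehat E}E$ is a proper variety. The map $\nu:\widehat X\to X'$ is finite, and is an isomorphism off $\widehat E$. The sheaf $\O_{X'}$ consists of the functions on $\widehat X$ whose restriction to $\widehat E$ lies in $\O_E$. A line bundle on $\widehat X$ descends to $X'$ if its restriction to $\widehat E$ descends to $E$.

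\begin{Prop}\label{prop:model}
Let $Z$ be a reduced effective Cartier divisor on a projective variety $X$. There is a birational morphism $\pi:X'\to X$ from a Cohen--Macaulay projective variety, smooth along $\pi^{-1}(Z)$, such that $\pi^*:\Pic^0(X)\to\Pic^0(X')$ is injective.
\end{Prop}

\begin{proof}
\emph{Step 1.} Let $\rho:\widetilde X\to X$ be a projective resolution, and let $U=X\setminus Z$. For a finite subscheme $\widetilde T\subset\rho^{-1}(U)$, let $T\subset X$ be its scheme-theoretic image, so that $\O_T\subset\O_{\widetilde T}$. Let $G(\widetilde T)$ be the set of $\M\in\Pic^0(X)$ such that $\rho^*\M$ has a nowhere vanishing section $s$ with $s|_{\widetilde T}\in H^0(T,\M)$. We claim that $G(\widetilde T)=\{0\}$ for some $\widetilde T$.

The set $G(\emptyset)=\ker\rho^*$ is closed. The section $s$ is unique up to a scalar, and locally on $\ker\rho^*$ it can be chosen to depend algebraically on $\M$. Hence each $G(\widetilde T)$ is closed. These sets decrease as $\widetilde T$ grows, so one of them equals their intersection. Let $\M$ belong to the intersection.

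Fix a closed point $x\in U$, and put $\overline\M_x=(\rho_*\rho^*\M)_x$. This is a finite $\O_x$-module containing $\M_x$. Given $N$, the theorem on formal functions, in its Artin--Rees form, provides an infinitesimal neighborhood $W$ of $\rho^{-1}(x)$ such that the kernel of $\overline\M_x\to H^0(W,\rho^*\M)$ lies in $\m_x^N\overline\M_x$. The space $H^0(W,\rho^*\M)$ has finite dimension, so it injects into $H^0(\widetilde T,\rho^*\M)$ for some finite $\widetilde T\subset W$. As $\M\in G(\widetilde T)$, we get $s\in\M_x+\m_x^N\overline\M_x$. By Krull's intersection theorem, $s\in\M_x$.

Thus $s$ is a section of $\M(jZ)$ for some least $j\ge0$. If $j>0$, then $s$ has a pole at a generic point of $Z$, because $Z$ is reduced. But the local ring of $X$ at such a point is a discrete valuation ring, so $\rho$ is an isomorphism there and $s$ has no pole. Hence $j=0$ and $s$ trivializes $\M$. This proves the claim. Fix such a $\widetilde T$.

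\emph{Step 2.} Put $\widehat E=\widetilde T\times\PP^{n-1}$. Choose an ample $\cL$ on $\widetilde X$ such that the sections of $\mathcal I_{\widetilde T}\otimes\cL$ embed $\widetilde X\setminus\widetilde T$. Let $\widehat X\subset\widetilde X\times\PP^{n-1}$ be cut out by $n-1$ general sections of $(\mathcal I_{\widetilde T}\otimes\cL)\boxtimes\O(1)$. It contains $\widehat E$ as a subscheme. By Bertini's theorem $\widehat X\setminus\widehat E$ is smooth and irreducible of dimension $n$. Every component of $\widehat X$ has dimension at least $n$, whereas $\dim\widehat E\le n-1$. So $\widehat X$ is an irreducible, generically reduced local complete intersection. It is therefore integral and Cohen--Macaulay. The projection $\widehat X\to\widetilde X$ is birational, since $n-1$ general hyperplanes of $\PP^{n-1}$ meet in one point.

\emph{Step 3.} Let $X'$ be the pushout of $\widehat X$ along $\widehat E\to E=T\times\PP^{n-1}$. The maps from $\widehat X$ and $E$ to $X$ induce a birational morphism $\pi:X'\to X$. Since $T\cap Z=\emptyset$, $X'$ is smooth along $\pi^{-1}(Z)$. As $\cL|_{\widetilde T}$ is trivial, $\cL\boxtimes\O(1)$ descends to $X'$. It is ample there because $\nu$ is finite and surjective. In the exact sequence
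\[
0\to\O_{X'}\to\nu_*\O_{\widehat X}\to(\O_{\widetilde T}/\O_T)\otimes_\C\O_{\PP^{n-1}}\to0,
\]
the middle term has depth $n$, and the last has depth $n-1$, at the closed points of their supports. So $X'$ is Cohen--Macaulay.

Finally, suppose that $\M\in\Pic^0(X)$ and that $\pi^*\M$ has a nowhere vanishing section. Its pullback to $\widehat X$ comes from a nowhere vanishing section $s$ of $\rho^*\M$, because $\widehat X\to\widetilde X$ is proper and birational and $\widetilde X$ is normal. Restricting to $\widehat E$ shows that $s|_{\widetilde T}\in H^0(E,\pi^*\M)=H^0(T,\M)$. Thus $\M\in G(\widetilde T)=\{0\}$.
\end{proof}

\subsection{The general theorem}

\begin{Thm}\label{thm:all}
Let $X$ be a projective variety, $Z$ a reduced ample Cartier divisor, and $\partial_1,\dots,\partial_n$ invariant vector fields on $\Pic^0(X)$. There are a dense open set $\U\subset\Pic^0(X)$, an integer $d$, and an embedding $h\mapsto L_h$ of $R=H^0(X,\O(*Z))$ in $M_d(\O(\U)[D_1,\dots,D_n])$, such that every invariant vector field satisfies \eqref{eq:lax} for some $f,g\in R$. Distinct points $y\in\U$ give distinct embeddings $h\mapsto\tau_y(L_h)$.
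\end{Thm}

\begin{proof}
Take $\pi:X'\to X$ as in Proposition \ref{prop:model}. In characteristic zero, $\pi^*$ identifies $\Pic^0(X)$ with a closed subgroup of $\Pic^0(X')$. We construct spectral data on $X'$.

The divisor $Z_1=\pi^{-1}(Z)_{\rm red}$ is Cartier, since $X'$ is smooth along it. Let $\cL$ be ample on $X'$, and let $\F$ be a power of $\cL$ without higher cohomology. Choose $b$ so large that $\cL^b$ and $\cL^b(-Z_1)$ are very ample, $H^1(\cL^b)=0$, and $H^i(\F\otimes\cL^{bk})=0$ for $0<i<n$ and $k\ne0$. For negative $k$ this uses duality on the Cohen--Macaulay variety $X'$. Let $Z'=Z_1+Z_2$, with $Z_2$ general in $|\cL^b(-Z_1)|$. Then $Z'$ is Cohen--Macaulay and generically reduced, so it is reduced. Condition \eqref{eq:van} holds for $(X',Z',\F)$.

Since $H^1(\O(Z'))=0$, there are sections $\xi_i\in H^0(Z',\O(Z')/\O)$ with $\delta_{\xi_i}=\partial_i$. We are free to add to them elements $s_i$ of the basepoint-free space $\Sigma=H^0(X',\O(Z'))$. The locus $\{\xi_i+s_i=0,\ i\ge2\}$ in $Z'\times\Sigma^{n-1}$ is an affine bundle over $Z'$, of the same dimension as $\Sigma^{n-1}$. By generic smoothness its general fibre $S$ over $\Sigma^{n-1}$ is finite and reduced. For general $s_1$, the section $\xi_1+s_1$ has no zero on $S$. We now have spectral data, and we make them pointed.

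Theorem \ref{thm:flows} gives operators $L_h$, for $h\in R'=H^0(X',\O(*Z'))$, on a neighborhood of $0$ in $\Pic^0(X')$. The $\partial_i$ are tangent to $\Pic^0(X)$, so the operators restrict to a dense open subset $\U$ of this subgroup. The ring $R'$ contains $R$ and has the same field of fractions. So the injectivity statements follow from Theorem \ref{thm:flows}(2) and the remark after its proof.

Given $\delta$, choose a polar part $m$ on $X$ with $\delta_m=\delta$. Choose a section $g_0$ of some $\O_X(kZ)$ with no zero on $\pi(S)$. Near $\pi(S)$, $m$ has a lift $f/g$ with $f\in R$ and $g=g_0^N$. On $X'$, the same function lifts $\pi^*m$ near $S$. At each $Q_a$ the divisor $\pi^*Z$ is a multiple of $\{z=0\}$, so $g$ is a unit of $\mathcal K$. Now apply Theorem \ref{thm:flows}(1) to $\pi^*m$.
\end{proof}

\section{Recovering the data from the operators}\label{sec:converse}

\subsection{Elliptic rings}
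In this section $A=\C[[x_1,\dots,x_n]]$, and we write $\DD$ for $B$. Fix $c\in\mathbb Z^d$. A matrix $L\in M_d(\DD)$ has \emph{order at most $k$} if $\ord L_{ab}\le k+c_a-c_b$ for all $a,b$. The terms of exactly these orders, with $D_i$ replaced by $\zeta_i$, form its symbol $\sigma_k(L)(x,\zeta)$. For a subalgebra $\R$, let $\R_k$ be the set of its elements of order at most $k$.

\begin{Def}\label{def:elliptic}
An \emph{elliptic ring of type $c$} is a commutative subalgebra $\R\subset M_d(\DD)$ without zero divisors, such that:
\begin{enumerate}
\item[(E1)] for all large $k$, every matrix $p(\zeta)I$, with $p\in\C[\zeta]$ homogeneous of degree $k$, is the symbol of an element of $\R_k$;
\item[(E2)] (simple spectrum) for some $k$ and $L\in\R_k$, the matrix $\sigma_k(L)$ has $d$ distinct eigenvalues at $x=0$, $\zeta=(1,0,\dots,0)$.
\end{enumerate}
It is \emph{normalized} if, in addition:
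\begin{enumerate}
\item[(N1)] for some $k$, some $L\in\R_k$ equals $\Lambda D_1^k$ plus terms of lower degree in $D_1$, where $\Lambda$ is constant and diagonal with distinct entries;
\item[(N2)] $L\one\in\C\one$ for all $L\in\R$.
\end{enumerate}
\end{Def}

\begin{Thm}\label{thm:converse}
Sending pointed data to the ring $\{\tau_0(L_h):h\in R\}$ is a bijection from isomorphism classes of pointed data of type $c$ to normalized elliptic rings of type $c$. Every elliptic ring is conjugate under $GL_d(\DD)$ to a normalized one.
\end{Thm}

\subsection{Proof of the theorem}
Start with pointed data, and pull the family and its normalized basis back to $A$ by $\tau_0$. By Proposition \ref{prop:free}, $L_h$ has order at most $k$ exactly when $hH_j\subset H_{j+k}$ for all $j$. Since $Z$ is reduced and each of its components meets $S$, this is equivalent to $h\in H^0(X,\O(kZ))$. For large $k$, every $p(\xi)\in H^0(Z,\N^k)$ lifts to such an $h$. As $D_i$ acts on $\gr H$ by $\xi_i$, we then have $\sigma_k(L_h)=pI$. This is (E1). For $h\in H^0(X,\O(kZ))$, \eqref{eq:lattice} gives
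\begin{equation}\label{eq:leading}
L_h\equiv\diag\big((z^kh)(Q_a)\big)D_1^k\mod M_d(\Psi_{<k}).
\end{equation}
For large $k$ these $d$ values can be made distinct, which gives (N1). The symbol of an operator as in (N1), evaluated at $\zeta=(1,0,\dots,0)$, is triangular when the indices are ordered by the $c_a$, and its diagonal is $\Lambda$. So (N1) implies (E2). Condition (N2) is part of Theorem \ref{thm:flows}.

Now let $\R$ be any elliptic ring. We construct its data in four steps.

\smallskip
\emph{Step 1: the variety.} Let $L\in\R_k$ have symbol $\sigma\ne0$. For large $j$ choose $L_i\in\R_j$ with symbol $\zeta_i^jI$, and let $\beta_i$ be the next term of its full symbol. The terms of order $j+k-1$ in $[L_i,L]=0$ give
\[
j\zeta_i^{j-1}\,\partial\sigma/\partial x_i=[\sigma,\beta_i].
\]
So every $\partial\sigma/\partial x_i$ vanishes at $x=0$ to at least the order that $\sigma$ does. This forces $\sigma|_{x=0}\ne0$. Hence $\gr\R$ embeds in $M_d(\C[\zeta])$. By (E1) it contains $\Pi=\C\oplus\C[\zeta]_{\ge k_0}$ for some $k_0$, and so it is a finite torsion-free $\Pi$-module. Elements of negative order are nilpotent, hence zero. The algebra $\R_0$ is a finite-dimensional domain, hence equals $\C$.

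The Rees algebra $\widetilde\R=\bigoplus\R_ks^k$ is therefore a finitely generated domain of dimension $n+1$. Put
\[
X=\Proj\widetilde\R,\qquad Z=\{s=0\}=\Proj\gr\R.
\]
Near any point of $X$, either $s$ or a quotient of lifts of $\zeta_i^{j+1}$ and $\zeta_i^j$ is a unit of degree one. So $\O(1)$ is an ample line bundle, $Z$ is a Cartier divisor with $\O(Z)=\O(1)$, and $X\setminus Z=\Spec\R$. The inclusion of $\Pi$ gives a finite morphism $\phi:Z\to\PP^{n-1}$ with $\phi^*\O(1)=\N$. Let $\xi_i=\phi^*\zeta_i$, and let $S$ be the scheme-theoretic fibre over $P$.

\smallskip
\emph{Step 2: the sheaf.} Let $N=\DD^d$ be the space of rows, with standard basis $\epsilon_a$ and filtration $N_k=\bigoplus\DD_{k-c_a}\epsilon_a$. It is a left $\DD$-module and a right $\R$-module. Its Rees module $\widetilde N$ is $A$-flat and finite over $A\otimes\widetilde\R$, so it defines an $A$-flat coherent sheaf $\G$ on $X_A$. Let $\F$ be the fibre at $x=0$.

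The element $s$, followed by lifts of $\zeta_1^j,\dots,\zeta_n^j$, is a regular sequence on $\widetilde N$ and on $\widetilde N/(x)\widetilde N$. Consequently, for all $k$,
\[
H^0(X_A,\G(k))=N_k,\qquad H^0(X,\F(k))=N_k/(x)N_k.
\]
Also $\widetilde N/(x)\widetilde N$ is a maximal Cohen--Macaulay module over the domain $\widetilde\R$, so $\F$ is torsion-free. By construction $\F$ satisfies condition (2) of Proposition \ref{prop:good}.

The space $\F\otimes\O_S$ has dimension $d$. By (E2), a function on $S$ acts on it with $d$ distinct eigenvalues. So $S$ has $d$ points, and $\F\otimes\O_S$ has length one at each. At these points $\F$ is cyclic and torsion-free, hence invertible. It follows that $S$ is reduced, that $Z$ is smooth along $S$, and that $\F$ has rank one. Since $\phi_*\O_Z$ is torsion-free, $Z$ is reduced everywhere. By Proposition \ref{prop:good} we have spectral data.

\smallskip
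\emph{Step 3: the dependence on $x$.} Left multiplication by $D_i$ commutes with $\R$ and induces $\xi_i$ on $\gr N$. So it makes $\G$ a family over $A$. Choose any $p_0\in X\setminus Z$, and let $\P_A$ be the pullback of $\P$ by $\tau_0$. In the tensor product connection on $(\G\otimes\P_A^{-1})(*Z)$ the polar parts cancel. Thus each $H^0(X_A,\G\otimes\P_A^{-1}(k))$ is a finite $\C[[x]]$-module with an integrable connection. Such a module is the tensor product of $\C[[x]]$ with its space of horizontal sections. The connection is $\O_X$-linear, so the horizontal sections form a graded $\widetilde\R$-module. Its sheaf is $\F$, as one sees by setting $x=0$. We obtain an isomorphism of families
\begin{equation}\label{eq:trivial}
\G\simeq\F\otimes\P_A.
\end{equation}
We may choose $p_0$, $\lambda$ and the numbering of $S$ so that the data are pointed of type $c$. Then $\epsilon$ and the normalized basis are two $\DD$-bases of $N$. This proves the assertion on conjugacy.

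\smallskip
\emph{Step 4: the normalized case.} Suppose that $\R$ is normalized. We now take $p_0\in\Spec\R$ to be the character by which $\R$ acts on $\one$. The map $N\to A$, $K\mapsto K\one$, is $\DD$-linear and factors through the fibre at $p_0$. Under \eqref{eq:trivial} it is therefore given by a constant form $\lambda$ on $\F\otimes\C(p_0)$. Clearly $\lambda(\epsilon)=\one$.

Let $L$ be as in (N1), and let $h$ be the corresponding function on $X$. The values of $z^kh$ on $S$ are the entries $\Lambda_a$ of $\Lambda$. Number $S$ so that $(z^kh)(Q_a)=\Lambda_a$. We show that $\epsilon$ satisfies \eqref{eq:shape}.

The matrix of values $(z^{c_a}\epsilon_a)(Q_b)$ is invertible over $A$, because the classes of the $\epsilon_a$ freely generate $\gr N$. Fix $b$, and expand the $\epsilon_a$ in $A[\zeta']((z))e_b$. Let $z^\mu$ be the lowest power that occurs in any of them, and let $r_a\in A[\zeta']$ be its coefficient in $\epsilon_a$. Comparing the coefficients of $z^{\mu-k}$ in $h\epsilon=L\epsilon$ gives $\Lambda_br_a=\Lambda_ar_a$. So $r_a=0$ for $a\ne b$, and $r_b\ne0$. As $\epsilon_b\in N_{c_b}$, we have $\mu\ge-c_b$. Hence for $a\ne b$ the expansion of $\epsilon_a$ at $Q_b$ lies in $V^-$. The expansion of $\epsilon_a$ at $Q_a$ lies in $A[[z,w]]v_a$. Thus $\epsilon_a\equiv u_av_a\bmod V^-$ with $u_a\in A$. The matrix of values is now triangular with diagonal $(u_a)$, so the $u_a$ are units.

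By Lemma \ref{lem:micro} the jet maps $N_k\to J_k$ are bijective. Setting $x=0$, we see that our data are pointed of type $c$. Their normalized basis is $\epsilon$, so their ring is $\R$. This proves surjectivity.

Finally, suppose that $\R$ was obtained from pointed data. Then $\widetilde\R=\bigoplus H^0(X,\O(kZ))$, and $\psi$ identifies $N$ with $H$ as a filtered bimodule. So Steps 1 and 2 return $X$, $Z$, $\xi$ and $\F$. By \eqref{eq:lambda}, \eqref{eq:norm} and \eqref{eq:leading}, Step 4 returns $p_0$, $\lambda$ and the numbering of $S$. This proves injectivity.\qed

\begin{Cor}\label{cor:cauchy}
Let $\R$ be a normalized elliptic ring, and let $m,f,g$ be as in Theorem \ref{thm:flows} for its data. The system
\[
\partial L_h/\partial t=[(L_g^{-1}L_f)_\oplus,L_h]\qquad(h\in\R)
\]
has exactly one solution in $M_d(\DD)[[t]]$ with $L_h|_{t=0}=h$. It is obtained by moving the sheaf along $\F\otimes\P_{\exp(t\delta_m)}$.
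\end{Cor}

\begin{proof}
Expanding the operators of Theorem \ref{thm:flows} along $\partial_1,\dots,\partial_n$ and $\delta_m$ gives a solution. In any solution, $L_g$ is invertible in $M_d(\Psi)[[t]]$, because it is invertible at $t=0$. The equations then determine the coefficients of $t,t^2,\dots$ in turn.
\end{proof}

\section{Theta functions and an example}\label{sec:ex}

\subsection{Theta functions}
Take pointed data with $X$ smooth. Let $\alpha:X\to\C^q/\Gamma$ be the Albanese map with $\alpha(p_0)=0$. We work on the covering of $X$ induced by $\C^q$, with base point $(p_0,0)$. Let $\Theta$ be a very ample line bundle on $\C^q/\Gamma$. Its sections are theta functions:
\[
\theta(u+\gamma)=e^{\ell_\gamma(u)+b_\gamma}\theta(u)\qquad(\gamma\in\Gamma),
\]
with $\ell_\gamma$ linear. For $v\in\C^q$ let $\M_v$ be the line bundle on $X$ with multipliers $e^{\ell_\gamma(v)}$. The map $v\mapsto\M_v$ is the universal covering of $Y$, and this family is the pullback of $\P$. Let $U_m\in\C^q$ be the vector corresponding to $\delta_m$.

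By Serre vanishing, the multiplication map
\[
H^0(X,\F(k)\otimes\alpha^*\Theta^{-1})\otimes H^0(\Theta)\to H^0(X,\F(k))
\]
is onto for large $k$. Fix such a $k\ge\max c_a$, and a basis of $H^0(X,\F(k))$ consisting of products $s_j\theta_j$. Put
\[
\varphi_j(p,v)=s_j(p)\,\theta_j(\alpha(p)+v)\in H^0(X,\F(k)\otimes\M_v).
\]
Form the square matrix whose $j$-th row lists, for all $b$, the Taylor coefficients of $z^k\varphi_j$ at $Q_b$ of degree at most $k-c_b$. Replace the column of the coefficient of $z^{k-c_a}$ at $Q_a$ by the column $(\varphi_j(p,v))_j$, and call the resulting determinant $W_a(p,v)$.

\begin{Prop}
The normalized basis is
\[
\psi_a(p,v)=W_a(p,v)\big/\lambda\big(W_a(p_0,v)\big).
\]
Moreover $\nabla_m=\partial_{U_m}+E_m(p)$, where $E_m$ is the abelian integral of the second kind with polar part $m$, periods $-\ell_\gamma(U_m)$, and $E_m(p_0)=0$. Hence the column
\[
\Phi=\exp\Big(\sum_ix_iE_{\xi_i}(p)+tE_m(p)\Big)\,\psi\Big(p,\ v+\sum_ix_iU_{\xi_i}+tU_m\Big)
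\]
satisfies $L_h\Phi=h(p)\Phi$ and $\partial_t\Phi=M_m\Phi$, with $D_i=\partial/\partial x_i$. The coefficients of $L_h$ are rational functions of the values of the $\theta_j$ and their derivatives at $v$ and at the points $\alpha(Q_b)+v$.
\end{Prop}

\begin{proof}
The square matrix is the matrix of the jet map. It is invertible at $v=0$, and hence for general $v$. By Cramer's rule the jet of $W_a$ is then a nonzero multiple of $v_a$, which gives the first formula.

By Lemma \ref{lem:conn}, $\nabla_m-\partial_{U_m}$ is multiplication by a function of $(p,v)$ with the stated polar part, periods and value at $p_0$. These properties determine the function, so it does not depend on $v$. The equations for $\Phi$ follow. Finally, the coefficients of $L_h$ are the coordinates of the jets of the $h\psi_a$ in the basis of Lemma \ref{lem:micro}. They are found by solving a finite triangular system whose entries have the stated form.
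\end{proof}

\subsection{A ruled surface}

\begin{Ex}
In \cite[\S8]{R2}, $X$ is a ruled surface over a hyperelliptic curve $C$ of genus $g(C)\ge3$. The divisor $Z$ is a section, and $\phi$ is the hyperelliptic map, so $d=2$. The sheaf $\F$ is pulled back from a general line bundle of degree $g(C)-1+\kappa$, with $\kappa\in\{0,1,2\}$. Rothstein obtains flows on $\Pic^0(X)=\Pic^0(C)$ for $\kappa=1$. In the other two cases the two generators have the same order, and his procedure keeps both points of $S$.

Theorem \ref{thm:flows} applies in all three cases. If $l_{ab}$ is the free term of the $(a,b)$ entry of $L_g^{-1}L_f$, then
\[
M_m=(L_g^{-1}L_f)_+-\begin{pmatrix}l_{11}+l_{12}&0\\0&l_{21}+l_{22}\end{pmatrix}.
\]
The two points of $S$ have different images in the Jacobian of $C$. So by Proposition \ref{prop:needed}, no rescaling of the basis over $\Pic^0(C)$ removes the diagonal term from all the flows.
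\end{Ex}

\end{document}
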